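\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\pen}{\operatorname{pen}}

\title{Maximum Likelihood Estimation of Sparse Networks\\ under Arbitrary Sampling Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the block model maximum likelihood estimator of the connection probabilities of a partially observed network. We prove an oracle inequality that needs no lower bound on these probabilities, with a remainder that is an explicit function of the sampling design. With $n$ nodes and $k\ge(\log n)^2$ communities, this remainder is the minimax rate for every design and every sparsity level. For smaller $k$ it is the minimax rate when the sampling degrees span few scales, and a counterexample shows that some such condition is needed. We also adapt to unknown sparsity, $k$ and design. Finally, we find the exact worst-case rate of the estimator when its entries are not bounded from above, and show that it is suboptimal.
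\end{abstract}

\section{Introduction}

Network data are often incomplete, and the effort spent on observing a pair of nodes can vary widely from one pair to another. Two questions arise. How accurately can the connection probabilities be estimated under a given sampling design? Does likelihood maximization, which does not use the design, reach this accuracy?

For a fully observed stochastic block model with $n$ nodes, $k$ communities and probabilities at most $\rho$, the minimax squared Frobenius risk is of order $\rho(k^2+n\log k)\wedge\rho^2n^2$. This is due to Gao, Lu and Zhou \cite{GLZ} for dense graphs and to Klopp, Tsybakov and Verzelen \cite{KTV} for sparse graphs. Gao, Lu, Ma and Zhou \cite{GLMZ} treat uniformly missing entries. These works use least squares. The maximum likelihood estimator was analysed in \cite{CWA,WO}, with logarithmic losses and with probabilities kept away from zero.

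The closest work is that of Gaucher and Klopp \cite{GK}, who allow each pair to have its own sampling probability $\Pi_{ij}$. They assume that the true probabilities lie in $[\gamma,\rho]$ with $\gamma>0$ and $n\rho\to\infty$, and they maximize the likelihood over this range. Their main theorem states that, with probability at least $1-9e^{-c\rho n\log k}$,
\begin{equation}\label{eq:GK}
\|\hT-\Theta^*\|_\Pi^2\le C\rho\Big(\cK_\Pi(\Theta^*,\tT)+\frac{\rho^2}{(1-\rho)^2\wedge\gamma^2}\,(k^2+n\log k)\Big),
\end{equation}
where $\tT$ is the best block constant approximation of the true matrix $\Theta^*$. This bound is the basis of their later study of variational methods \cite{GK2}. It is optimal when $\gamma\asymp\rho$ and the sampling is uniform. Without a lower bound on $\Theta^*$, their remainder becomes $\rho^{5/3}n^{4/3}(k^2+n\log k)^{1/3}$. In both cases the remainder ignores the design. Design-dependent bounds are known for low-rank matrix completion \cite{FNPPW,XYC}, but we know of none for block models.

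In this paper we replace the second term in the bracket of \eqref{eq:GK} by a quantity $\psi_\Pi(k,\rho)\le k^2+n\log_2k$ that reflects the design. We remove the conditions on $\gamma$ and $n\rho$, and we prove lower bounds for each individual design.

\subsection{Model and sampling design}

Let $n\ge2$. All matrices indexed by nodes are symmetric with zero diagonal. We index their entries by the pairs $e=\{i,j\}$, $i\ne j$. The adjacency matrix $A$ and the sampling matrix $X$ have mutually independent entries
\[
A_e\sim\operatorname{Bernoulli}(\Theta^*_e),\qquad X_e\sim\operatorname{Bernoulli}(\Pi_e).
\]
We observe $X$, and $A_e$ whenever $X_e=1$. The \emph{design} $\Pi$ is any matrix with entries in $[0,1]$, so deterministic patterns are included. The \emph{sampling degree} of node $i$ is $d_i=\sum_j\Pi_{ij}$.

We denote by $\cT_k(r)$ the set of matrices $\Theta_{ij}=Q_{z(i)z(j)}$ with $z:[n]\to[k]$ and $Q\in[0,r]^{k\times k}$ symmetric. A \emph{block} of $z$ is a set of pairs whose endpoints carry a given unordered pair of labels. Unless stated otherwise, $\Theta^*$ need not be block constant.

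\subsection{Outline of the paper}

Section~\ref{sec:upper} gives the oracle inequality (Theorem~\ref{thm:main}). Section~\ref{sec:lower} gives the lower bounds (Theorem~\ref{thm:lower}) and shows that the maximum likelihood estimator is not optimal for all designs and all $k$ at once (Theorem~\ref{thm:counter}). Section~\ref{sec:adapt} deals with unknown $\rho$ and $k$ (Theorem~\ref{thm:adapt}). Section~\ref{sec:free} determines the cost of dropping the upper constraint $\rho$ (Theorem~\ref{thm:free}). The proofs are in Section~\ref{sec:proofs}.

\subsection{Notations}

\begin{itemize}
\item We write $p_\theta(1)=\theta$ and $p_\theta(0)=1-\theta$. The Kullback--Leibler divergence between $p_\theta$ and $p_q$ is $\cK(\theta,q)$, and $h^2(\theta,q)=\frac12\sum_a(\sqrt{p_\theta(a)}-\sqrt{p_q(a)})^2$.
\item We set $\|M\|_\Pi^2=\sum_e\Pi_eM_e^2$, $\cK_\Pi(\Theta,\Theta')=\sum_e\Pi_e\cK(\Theta_e,\Theta'_e)$ and $\cH_\Pi(\Theta,\Theta')=\sum_e\Pi_eh^2(\Theta_e,\Theta'_e)$. For $\Pi\equiv1$ we write $\|M\|_2^2$. If all entries of $\Theta$ and $\Theta'$ are at most $\rho$, then
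\begin{equation}\label{eq:FH}
\|\Theta-\Theta'\|_\Pi^2\le8\rho\,\cH_\Pi(\Theta,\Theta').
\end{equation}
\item For a set $B$ of pairs and weights $x$, we write $x(B)=\sum_{e\in B}x_e$.
\item The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants.
\end{itemize}

\section{Convergence rate for the maximum likelihood estimator}

\subsection{The estimator and the complexity of a design}

The log-likelihood is $\cL(\Theta)=\sum_eX_e\log p_{\Theta_e}(A_e)$. Let $\hT_{k,r}$ be any maximizer of $\cL$ over $\cT_k(r)$, and let $\cL_{k,r}$ be the maximum. The entries of $\hT_{k,r}$ may vanish. We measure the complexity of the design by
\begin{equation}\label{eq:psi}
\psi_\Pi(k,r)=\sum_{i=1}^n\big(\log_2k\wedge rd_i\big)+\nu_\Pi(k,r),
\end{equation}
where
\begin{equation}\label{eq:nu}
\nu_\Pi(k,r)=\max\Big\{\sum_ex_e:\ 0\le x_e\le r\Pi_e,\ \ \sum_jx_{ij}\le k\ \text{ for all }i,\ \ \sum_ex_e\le k^2\Big\}.
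\end{equation}
The first term is the cost of the labels: a node costs $\log_2k$, unless it can be expected to show fewer edges than that. The second term is the effective number of entries of $Q$. Lemma~\ref{lem:nu} gives the closed form
\[
\nu_\Pi(k,r)\asymp k^2\wedge\sum_{i<j}\Pi_{ij}\min\{r,\ k/d_i,\ k/d_j\}.
\]
The function $\psi_\Pi(k,r)$ is nondecreasing and concave in the matrix $r\Pi$, and it is at most $k^2+n\log_2k$.

For the uniform design $\Pi\equiv p$ and $k\le n$, we have $\psi_\Pi(k,\rho)\asymp(k^2+n\log k)\wedge\rho pn^2$. If only the rows of $m\le n/2$ surveyed nodes are observed, then
\[
\psi_\Pi(k,\rho)\asymp n(\log k\wedge\rho m)+\min\{k^2,\ km,\ \rho mn\}.
\]

\subsection{Upper bound on the risk}\label{sec:upper}

\begin{thm}\label{thm:main}
Let $\Theta^*$, $\Pi$, $k\ge1$ and $r\in(0,1]$ be arbitrary. Fix $\Theta^0\in\cT_k(r)$ with $\cK_\Pi(\Theta^*,\Theta^0)<\infty$. Let $\hT\in\cT_k(r)$ be any estimator with $\cL(\hT)\ge\cL(\Theta^0)$, for instance $\hT_{k,r}$. Then
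\[
\E\,\cH_\Pi(\Theta^*,\hT)\le2\cK_\Pi(\Theta^*,\Theta^0)+20\,\psi_\Pi(k,r).
\]
Moreover, let $b\ge0$ be such that $p_{\Theta^*_e}\le e^bp_{\Theta^0_e}$ whenever $\Pi_e>0$. For every $t>0$, with probability at least $1-2e^{-t}$,
\[
\cH_\Pi(\Theta^*,\hT)\le4\cK_\Pi(\Theta^*,\Theta^0)+20\,\psi_\Pi(k,r)+(24+2b)t.
\]
\end{thm}

Let $\tT_k$ minimize $\cK_\Pi(\Theta^*,\cdot)$ over $\cT_k(1)$. Its entries can be taken to be weighted block averages of $\Theta^*$, so they lie in any interval that contains the entries of $\Theta^*$. Combining Theorem~\ref{thm:main} with \eqref{eq:FH} gives the following bound.

\begin{cor}\label{cor:frob}
If $\|\Theta^*\|_\infty\le\rho$, then
\[
\E\|\hT_{k,\rho}-\Theta^*\|_\Pi^2\le16\rho\,\cK_\Pi(\Theta^*,\tT_k)+160\rho\,\psi_\Pi(k,\rho).
\]
If $\Theta^*\in\cT_k(\rho)$, then $\|\hT_{k,\rho}-\Theta^*\|_\Pi^2\le200\rho(\psi_\Pi(k,\rho)+t)$ with probability at least $1-2e^{-t}$.
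\end{cor}

\begin{remark}
Under the assumptions of \cite{GK}, Theorem~\ref{thm:main} also applies to their estimator, with $\Theta^0=\tT_k$ and $b=\log(\rho/\gamma)\vee\log(1/(1-\rho))$. The choice $t=\rho n\log k$ implies \eqref{eq:GK}.
\end{remark}

\begin{remark}
If $X$ is independent of $A$ but has dependent entries, as in node sampling, the results hold conditionally on $X$, with $\Pi$ replaced by $X$.
\end{remark}

\subsection{Minimax lower bounds}\label{sec:lower}

Consider the minimax risk
\[
\cR_\Pi(k,\rho)=\inf_{\hT}\ \sup_{\Theta^*\in\cT_k(\rho)}\E\|\hT-\Theta^*\|_\Pi^2,
\]
where the estimators may depend on $\Pi$, $k$ and $\rho$. For $k\ge2$, the \emph{level} of node $i$ is
\[
t_i=\big\lceil\log_2\big(1\vee\rho d_i/\log_2k\big)\big\rceil.
\]
Let $s_\Pi$ be the number of distinct levels, with $s_\Pi=1$ if $k=1$. We always have $s_\Pi\le2+\log_2n$.

\begin{thm}\label{thm:lower}
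For every design $\Pi$, every $k\ge1$ and every $\rho\in(0,1]$,
\begin{equation}\label{eq:low1}
c\Big(1\wedge\frac{\sqrt k}{s_\Pi}\Big)\rho\,\psi_\Pi(k,\rho)\le\cR_\Pi(k,\rho)\le160\rho\,\psi_\Pi(k,\rho).
\end{equation}
Moreover, with the supremum taken over all designs that are entrywise at most $\Pi$,
\begin{equation}\label{eq:low2}
\sup_{\Pi'\le\Pi}\cR_{\Pi'}(k,\rho)\asymp\rho\,\psi_\Pi(k,\rho).
\end{equation}
\end{thm}

\begin{cor}
If $k\ge(\log n)^2$, then for every design and every $\rho$ the minimax risk is of order $\rho\,\psi_\Pi(k,\rho)$, and $\hT_{k,\rho}$ attains it. The same holds for every $k$ when the number of levels is bounded. In all cases $\hT_{k,\rho}$ is within a factor $C\log n$ of the minimax risk.
\end{cor}

Both examples above have at most two levels. For the uniform design we recover the rate of \cite{GLMZ}. By \eqref{eq:low2}, for every $k$, $\rho\psi_\Pi$ is up to a constant the smallest bound on the minimax risk that is monotone in the design.

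One may hope that $\hT_{k,\rho}$ is optimal up to an absolute constant in the remaining cases too, perhaps at a rate other than $\rho\psi_\Pi$. This is false.

\begin{thm}\label{thm:counter}
For every $k\ge3$ there are designs $\Pi$, on arbitrarily many nodes $n$, such that
\[
\cR_\Pi(k,1)\le Cn\,\frac{\log k}{k}\qquad\text{and}\qquad\sup_{\Theta^*\in\cT_k(1)}\E\|\hT_{k,1}-\Theta^*\|_\Pi^2\ge cn.
\]
\end{thm}

In particular, the factor $1\wedge\sqrt k/s_\Pi$ in \eqref{eq:low1} cannot be replaced by $1$. The reason is that a matrix $Q$ with few entries can be hard to detect at only a few scales of sampling degree. This obstruction resembles the one in the radio broadcast lower bound of Alon, Bar-Noy, Linial and Peleg \cite{ABLP}.

\subsection{Choice of $\rho$ and $k$}\label{sec:adapt}

The data-driven bounds on the entries in \cite{KTV} and \cite{GK} cost a diverging factor, and they need the largest probability to be comparable to the average one. The cross-validation procedure of \cite{GLMZ} is analysed under uniform sampling. We combine penalization \cite{BBM} with a step in the spirit of Lepski's method \cite{Lep}.

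Let $\mathcal G=\{2^{-j}:0\le j\le\lceil2\log_2n\rceil\}$. Set $\pen(k,r)=4000(\psi_X(k,r)+\log n)$, where $\psi_X$ is \eqref{eq:psi} computed from the observed pattern $X$. We have not optimized the constant. Define
\[
(\hat k,\bar r)\in\operatorname*{arg\,max}_{k\in[n],\,r\in\mathcal G}\{\cL_{k,r}-2\pen(k,r)\},\qquad
\hat r=\min\{r\in[0,\bar r]:\ \cL_{\hat k,r}\ge\cL_{\hat k,\bar r}-\pen(\hat k,\bar r)\}.
\]
The estimator $\hT^{\rm ad}=\hT_{\hat k,\hat r}$ uses none of $\Pi$, $k$ and $\rho$.

\begin{thm}\label{thm:adapt}
For every $\Pi$ and $\Theta^*$, with $\rho=\|\Theta^*\|_\infty\vee n^{-2}$,
\[
\E\|\hT^{\rm ad}-\Theta^*\|_\Pi^2\le C\rho\min_{k\in[n]}\big\{\cK_\Pi(\Theta^*,\tT_k)+\psi_\Pi(k,\rho)+\log n\big\}.
\]
\end{thm}

Thus adaptation costs only a constant factor as soon as $\psi_\Pi(k,\rho)\ge\log n$. For the uniform design and $k\ge2$, this holds when $\rho pn^2$ is at least of order $\log n$.

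\section{The unrestricted maximum likelihood estimator}\label{sec:free}

The constraint $\gamma$ is unnecessary, so we ask whether the constraint $\rho$ is unnecessary as well. For the Hellinger loss it is, in the sense that Theorem~\ref{thm:main} bounds the risk of $\hT_{k,1}$ on $\cT_k(1)$ by $20(k^2+n\log_2k)$. For the Frobenius loss it is needed, even with no missing data.

\begin{thm}\label{thm:free}
Let $\Pi\equiv1$, $2\le k\le\sqrt n$ and $(\log n)/n\le\rho\le1$. For any choice of the maximizer $\hT_{k,1}$,
\[
\sup_{\Theta^*\in\cT_k(\rho)}\E\|\hT_{k,1}-\Theta^*\|_2^2\asymp n\min\Big\{\rho k,\ \frac{\log k}{\log(e/\rho)}\Big\}.
\]
\end{thm}

The minimax rate in this range is $\rho n\log k$. The unrestricted estimator therefore attains it if and only if $k\wedge\rho^{-1}$ stays bounded. When $k\le1/\rho$ its rate is $\rho nk$, the same as the bound for singular value thresholding \cite{Xu}.

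\section{Conclusion}

The maximum likelihood estimator needs an upper constraint on its entries but no lower constraint, and the upper constraint can be chosen from the data. With this constraint it is minimax optimal for every design once $k\ge(\log n)^2$. For smaller $k$ and designs with many levels, we determine the minimax risk only up to the factor in \eqref{eq:low1}. We do not know whether the estimator is then optimal up to a factor depending on $k$ alone. All our estimators maximize over labels, and we make no claim about computing them efficiently.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the classical link between the square root of a likelihood ratio and the Hellinger distance \cite{BC,Zhang}. For a set $B$ of pairs and $q\in[0,1]$, let
\[
\ell_B(q)=\sum_{e\in B}X_e\log\frac{p_q(A_e)}{p_{\Theta^*_e}(A_e)},\qquad H_B(q)=\sum_{e\in B}\Pi_eh^2(\Theta^*_e,q),\qquad Z_B=\sup_{q\le r}\{\ell_B(q)+\tfrac12H_B(q)\}.
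\]
Averaging over both $X$ and $A$ gives
\begin{equation}\label{eq:aff}
\E e^{\ell_B(q)/2}=\prod_{e\in B}\big(1-\Pi_eh^2(\Theta_e^*,q)\big)\le e^{-H_B(q)}.
\end{equation}

\begin{lem}\label{lem:block}
We have $\E e^{Z_B/10}\le\exp(1\wedge r\Pi(B))$.
\end{lem}

\begin{proof}
\emph{The bound $\exp(r\Pi(B))$.} Since $Z_B\le\sum_{e\in B}Z_{\{e\}}$, it suffices to treat one pair $e$. Put $\theta=\Theta_e^*$ and $u=1-\sqrt{1-\theta}\ge\theta/2$. For $q\le r$ we have $p_q(1)\le r$, $p_q(0)\le1$ and $h^2(\theta,q)\le1-(1-u)(1-r)\le u+r$. Hence
\[
\E e^{Z_{\{e\}}/2}\le\exp\Big(\Pi_e\big(-u+\sqrt{r\theta}+\tfrac14(u+r)\big)\Big)\le e^{r\Pi_e},
\]
because $\sqrt{r\theta}\le\sqrt{2ru}\le\frac34u+\frac23r$. Jensen's inequality gives the claim.

\emph{The bound $e$.} We may assume $W=\Pi(B)>0$. Let $\bar\theta=W^{-1}\sum_{e\in B}\Pi_e\Theta_e^*$. For $a\in\{0,1\}$, the count $N_a=\sum_{e\in B}X_e\one\{A_e=a\}$ has mean $\mu_a=Wp_{\bar\theta}(a)$. Put $x_a=Wp_q(a)$ and $\kappa(N,x)=N\log(N/x)-N+x$, with $\kappa(0,x)=x$. Since $x_0+x_1=\mu_0+\mu_1$,
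\[
\ell_B(q)-\ell_B(\bar\theta)=\sum_a\big(\kappa(N_a,\mu_a)-\kappa(N_a,x_a)\big).
\]
The inequality $\kappa(N,x)\ge(\sqrt N-\sqrt x)^2$ gives
\[
Wh^2(\bar\theta,q)=\tfrac12\sum_a(\sqrt{x_a}-\sqrt{\mu_a})^2\le\sum_a\big(\kappa(N_a,\mu_a)+\kappa(N_a,x_a)\big).
\]
Also $\frac12H_B(q)\le H_B(\bar\theta)+Wh^2(\bar\theta,q)$. On adding these relations, the terms that depend on $q$ cancel:
\[
Z_B\le U+2\kappa(N_0,\mu_0)+2\kappa(N_1,\mu_1),\qquad U=\ell_B(\bar\theta)+H_B(\bar\theta).
\]
By \eqref{eq:aff}, $\E e^{U/2}\le1$. Each $N_a$ is a sum of independent Bernoulli variables, so Chernoff's bound gives $\PP(\kappa(N_a,\mu_a)>t)\le2e^{-t}$. Thus $\E e^{\kappa(N_a,\mu_a)/2}\le3$. H\"older's inequality with weights $\frac15,\frac25,\frac25$ yields $\E e^{Z_B/10}\le3^{4/5}<e$.
\end{proof}

\begin{prp}\label{prp:Z}
Let $Z_{k,r}=\sup_{\Theta\in\cT_k(r)}\{\cL(\Theta)-\cL(\Theta^*)+\frac12\cH_\Pi(\Theta^*,\Theta)\}$. Then $\E e^{Z_{k,r}/10}\le e^{\psi_\Pi(k,r)}$.
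\end{prp}

\begin{proof}
Let $V=\{i:rd_i>\log_2k\}$. We keep the labels of the nodes of $V$ only, and give every other pair its own parameter:
\[
Z_{k,r}\le\max_{z:V\to[k]}\Big(\sum_{B\text{ block of }z}Z_B+\sum_{e\not\subset V}Z_{\{e\}}\Big).
\]
For fixed $z$ the summands are independent. Define $x_e=r\Pi_e/(1\vee r\Pi(B))$ for $e\in B$, and $x_e=0$ for $e\not\subset V$. Each block has weight $x(B)=1\wedge r\Pi(B)\le1$. There are at most $k^2$ blocks, and each node meets at most $k$ of them. So $x$ is feasible in \eqref{eq:nu}, and $\sum_B(1\wedge r\Pi(B))\le\nu_\Pi(k,r)$. By Lemma~\ref{lem:block},
\[
\E e^{Z_{k,r}/10}\le k^{|V|}\exp\Big(\nu_\Pi(k,r)+\sum_{i\notin V}rd_i\Big)\le e^{\psi_\Pi(k,r)}.\qedhere
\]
\end{proof}

We now prove the theorem. Put $Y=\cL(\Theta^*)-\cL(\Theta^0)$, so that $\E Y=\cK_\Pi(\Theta^*,\Theta^0)$ and
\[
\cH_\Pi(\Theta^*,\hT)\le2Z_{k,r}+2Y.
\]
Proposition~\ref{prp:Z} gives $\E Z_{k,r}\le10\psi_\Pi(k,r)$, which proves the first claim. It also gives $Z_{k,r}\le10(\psi_\Pi(k,r)+t)$ with probability at least $1-e^{-t}$.

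The variable $Y$ is a sum of independent terms $Y_e\le b$ with $\E e^{-Y_e}\le1$. Let $\varphi(y)=e^y-1-y$ and $\lambda=1/(2+b)$. Then $\E\varphi(-Y_e)\le\E Y_e$. We also have $\varphi(\lambda y)\le\lambda\varphi(-y)$ for all $y\le b$. Indeed, for $y\le0$, $\varphi(\lambda y)\le\lambda^2y^2/2\le\lambda^2\varphi(-y)$. For $0\le y\le b$, $\varphi(\lambda y)\le\lambda^2y^2$ and $\varphi(-y)\ge y^2/(2+y)$. Hence $\E e^{\lambda Y_e}\le1+2\lambda\E Y_e$. It follows that $Y\le2\E Y+(2+b)t$ with probability at least $1-e^{-t}$, which proves the second claim. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The upper bounds follow from Corollary~\ref{cor:frob} and the monotonicity of $\psi$. For the lower bounds we treat the two terms of $\psi$ separately, using the form of Assouad's lemma given in Lemma~\ref{lem:assouad}.

\begin{lem}\label{lem:par}
We have $\cR_\Pi(k,\rho)\ge c\rho\,\nu_\Pi(k,\rho)$.
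\end{lem}

\begin{proof}
Let $x$ be optimal in \eqref{eq:nu}. Draw the labels independently and uniformly, and let $B_e$ be the block of $e$. A pair that shares one node with $e$ lies in $B_e$ with probability $1/k$. A pair disjoint from $e$ does so with probability at most $2/k^2$. Thus $\E x(B_e)\le1+2+2$. By Jensen's inequality,
\[
\E\sum_B\big(1\wedge\rho\Pi(B)\big)\ge\E\sum_e\frac{x_e}{1+x(B_e)}\ge\frac{\nu_\Pi(k,\rho)}6.
\]
Fix labels that achieve this bound. Apply Lemma~\ref{lem:assouad} to their blocks, with $\delta_B^2=\rho^2/(16(1\vee\rho\Pi(B)))$.
\end{proof}

\begin{lem}\label{lem:lab}
Let $k\ge2$ and $V\subset[n]$. Assume that the nodes of $V$ all have the same level, or that $k\ge16$ and they have at most $\sqrt k$ levels. Then $\cR_\Pi(k,\rho)\ge c\rho\sum_{i\in V}(\log_2k\wedge\rho d_i)$.
\end{lem}

\begin{proof}
Put $\delta_t^2=\rho^22^{-t}/160$. By the definition of the levels,
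\begin{equation}\label{eq:lev}
\tfrac12(\log_2k\wedge\rho d_i)\le2^{-t_i}\rho d_i\le\log_2k.
\end{equation}

Suppose first that $k<16$, and let $t$ be the common level. For $F\subset V$ and $i\in F$, let $E_i=\{\{i,j\}:j\notin F\}$. A uniformly random choice of $F$ shows that some $F$ satisfies $\sum_{i\in F}\Pi(E_i)\ge\frac14\sum_{i\in V}d_i$. For $\omega\in\{0,1\}^F$, extended by $0$ outside $F$, set $\Theta^\omega_{ij}=\rho/4+\delta_t\one\{\omega_i\ne\omega_j\}$. This matrix has two labels. Changing $\omega_i$ moves it by $\delta_t^2d_i\le\rho/16$ in squared norm. Lemma~\ref{lem:assouad} and \eqref{eq:lev} give the claim.

Suppose now that $k\ge16$. As in \cite{GLZ}, we let a label encode several bits, here $L=\lfloor\frac14\log_2k\rfloor\ge\frac18\log_2k$. Place each node independently in $S_0$ with probability $1/2$, and in each of $S_1,\dots,S_L$ with probability $1/(2L)$. For $b\in[L]$, let $w_{ib}=\rho\sum_{j\in S_b}\Pi_{ij}$. Call $(i,b)$ \emph{good} if $i\in V\cap S_0$ and $w_{ib}\le10\cdot2^{t_i}$.

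The variable $w_{ib}$ is a sum of independent terms in $[0,1]$, and does not depend on the position of $i$. Its mean is $\mu=\rho d_i/(2L)\le4\cdot2^{t_i}$. Since $\E w_{ib}^2\le\mu^2+\mu$, we get $\E[w_{ib}\one\{w_{ib}>10\cdot2^{t_i}\}]\le\mu/2$. Therefore some partition satisfies
\[
\sum_{(i,b)\text{ good}}2^{-t_i}w_{ib}\ge\frac18\sum_{i\in V}2^{-t_i}\rho d_i.
\]
Attach a bit $\omega_{ib}$ to each good $(i,b)$, and set $\omega_{ib}=0$ otherwise. Let $\Theta^\omega=\rho/4+\omega_{ib}\delta_{t_i}$ on $\{i\}\times S_b$ for good $(i,b)$, and $\Theta^\omega=\rho/4$ elsewhere.

Give the label $b$ to $S_b$, the label $(t_i,\omega_{i1},\dots,\omega_{iL})$ to $i\in V\cap S_0$, and one more label to the remaining nodes. This uses at most $L+\sqrt k\,2^L+1\le k$ labels, so $\Theta^\omega\in\cT_k(\rho)$. Changing one bit moves $\Theta^\omega$ by $\rho2^{-t_i}w_{ib}/160\le\rho/16$ in squared norm. We conclude again by Lemma~\ref{lem:assouad} and \eqref{eq:lev}.
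\end{proof}

For $k=1$, Lemma~\ref{lem:par} proves both lower bounds, so let $k\ge2$. To get \eqref{eq:low1}, apply Lemma~\ref{lem:lab} to the levels that contribute most to the first term of $\psi$. Take one level if $k<16$, and $\lfloor\sqrt k\rfloor\wedge s_\Pi$ levels otherwise. Then combine with Lemma~\ref{lem:par}.

To get \eqref{eq:low2}, put $\lambda_i=1\wedge\log_2k/(\rho d_i)$. For $F\subset[n]$, let $\Pi'_{ij}=\lambda_i\Pi_{ij}$ when $i\in F$ and $j\notin F$, and let $\Pi'=0$ on the pairs inside $F$ or inside its complement. Under $\Pi'$, all nodes of $F$ have level $0$. A random choice of $F$ shows that some $F$ satisfies $\sum_{i\in F}\rho d'_i\ge\frac14\sum_i(\log_2k\wedge\rho d_i)$. Apply Lemma~\ref{lem:lab} to $\Pi'$ and $V=F$, and Lemma~\ref{lem:par} to $\Pi$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}

Fix $k\ge3$ and $q=\lfloor(k-1)/2\rfloor\ge k/4$. Let $s\to\infty$ and $m=16^s$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to this limit, with $k$ fixed. There are three sets of nodes:
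\begin{itemize}
\item a set $S$ of hubs, made of groups $S_1,\dots,S_q$ of size $m$;
\item a set $F$ with $m^4$ nodes of each type $(T,t)$, where $T\subset[q]$ and $s<t\le2s$;
\item a set $G$, made of $k$ classes of size $g=m^3$.
\end{itemize}
Thus $N=|F|=s2^qm^4$ and $n\sim N$. Let $i\in F$ have type $(T_i,t)$ and let $j\in S_a$. If $a\in T_i$, we set $\Pi_{ij}=1/(qm)$ and call the pair \emph{light}. If $a\notin T_i$, we set $\Pi_{ij}=4^t/m$ and call it \emph{heavy}. We set $\Pi=1$ inside $G$ and $\Pi=0$ on all other pairs.

\subsubsection*{Upper bound on the minimax risk}

By Corollary~\ref{cor:frob}, the pairs inside $G$ can be estimated with risk $O(g)=o(N)$. On $F\times S$ we apply Lemma~\ref{lem:sieve} to the following finite set $\mathcal N$.

For $u\in\mathbb R^S$, write $\|u\|_i^2=\sum_j\Pi_{ij}u_j^2$. Put $\tau=12(\log_2k)/q$. Let $\cV$ range over the sets of at most $k$ vectors in $\{0,1/n,\dots,1\}^S$. There are $e^{o(N)}$ such sets. For each $i\in F$, fix a maximal subset $\cV_i\subset\cV$ whose points satisfy $\|v-v'\|_i^2>\tau$ pairwise. Let $\mathcal N=\bigcup_\cV\prod_{i\in F}\cV_i$.

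The rows $\Theta_i^*\in[0,1]^S$, $i\in F$, take at most $k$ values. So $\mathcal N$ contains a matrix at squared distance at most $2N\tau+2$ from $\Theta^*$ on $F\times S$. Next, let $v_0$ be the point of $\cV_i$ nearest to $\Theta_i^*$. Every other $v\in\cV_i$ has $\|v-\Theta_i^*\|_i\ge\|v-v_0\|_i/2$. With $\phi(x)=\one\{x>\tau\}e^{-x/24}$, we obtain
\[
\log\prod_i\sum_{v\in\cV_i}e^{-\|v-\Theta_i^*\|_i^2/6}\le\sum_{v,v'\in\cV}\ \sum_i\phi(\|v-v'\|_i^2).
\]

Fix $u\in[-1,1]^S$, and let $y_a$ be the average of $u_j^2$ over $S_a$. For a node $i$ of type $(T,t)$,
\[
\|u\|_i^2=\frac1q\sum_{a\in T}y_a+4^ty,\qquad y=\sum_{a\notin T}y_a.
\]
If $\sum_ay_a\le q\tau/2$, then $\phi(\|u\|_i^2)\le\one\{4^ty>\tau/2\}e^{-4^ty/24}$. The sum of this bound over $t$ is $O(1)$, uniformly in $y$. Hence $\sum_i\phi(\|u\|_i^2)=O(N/s)$.

Otherwise, at least $q\tau/4=3\log_2k$ groups have $y_a\ge\tau/4$. A fraction at most $k^{-3}$ of the sets $T$ contain all these groups. For the other sets, $\|u\|_i^2\ge4^s\tau/4$.

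In both cases $\sum_i\phi(\|u\|_i^2)\le Nk^{-3}+o(N)$, uniformly in $u$. Lemma~\ref{lem:sieve} now gives $\cR_\Pi(k,1)\le12N\tau+6N/k+o(N)$, which is the first claim.

\subsubsection*{Lower bound for the maximum likelihood estimator}

Let $\beta=1/150$, and define $\delta=o(1)$ by $k\delta^2g^2=\beta N$. Let $\Theta^*=1/2+\delta$ on the pairs inside a class of $G$, and $\Theta^*=1/2$ on all other pairs with $\Pi_e>0$. This is realized in $\cT_k(1)$ by giving the labels of two different classes to $F$ and to $S$. We show that the likelihood gains more by spending its labels on the noise in the light pairs than by fitting $G$.

\emph{Step 1: a matrix with large likelihood.} Give the label $a$ to $S_a$. Give the label $q+a$ to $i\in F$ if exactly one light pair of $i$ is observed, this pair is an edge, and its hub is in $S_a$. Give the label $2q+1$ to all other nodes. Let $Q_{a,q+a}=1$ for $a\in[q]$, let all other entries be $1/2$, and call the resulting matrix $\Theta^\circ$.

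A node $i\in F$ receives a label in $\{q+1,\dots,2q\}$ with probability at least $|T_i|/(8q)$, which averages to $1/16$. It then contributes $\log2$ to $\cL(\Theta^\circ)-\cL(\Theta^*)$. The other nodes of $F$ contribute $0$. The contribution of $G$ has mean at least $-2\beta N$ and variance $O(N)$. So, with probability tending to one,
\begin{equation}\label{eq:gain}
\cL_{k,1}-\cL(\Theta^*)\ge(1/25-3\beta)N=N/50.
\end{equation}

\emph{Step 2: four events.} The following statements hold with probability tending to one.
\begin{enumerate}
\item[(a)] For each $T$ and each hub, at most $2N2^{-q}/(qm)$ light pairs are observed between this hub and the nodes with $T_i=T$. In particular, at most $N$ light pairs are observed.
\item[(b)] The sum over $i\in F$ of the squared number of observed light pairs of $i$ is at most $3N$.
\item[(c)] The pairs inside $G$ contribute at most $o(N)$ to $\cL(\Theta)-\cL(\Theta^*)$, uniformly over $\cT_k(1)$.
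\item[(d)] The same is true of the heavy pairs.
\end{enumerate}
Statements (a), (b) and (c) follow from Chernoff's bound, Chebyshev's inequality and Proposition~\ref{prp:Z}, respectively.

For (d), let $R_i(v)$ be the likelihood ratio of the row $v\in[0,1]^S$ against the constant $1/2$, on the observed heavy pairs of $i$. Let $\eta_i=\sum_{j:\,\{i,j\}\text{ heavy}}\Pi_{ij}h^2(1/2,v_j)$. We have $\E\sqrt{R_i}\le e^{-\eta_i}$ and $\E(\sqrt{R_i}-1)^2\le2\eta_i$. Hence
\[
\E e^{(\log R_i)_+/2}=1+\E(\sqrt{R_i}-1)_+\le1+\min\{\sqrt{2\eta_i},\,e^{-\eta_i}\}.
\]
For fixed $T$, $\eta_i$ is proportional to $4^t$, so the sum of this minimum over $t$ is bounded by an absolute constant. Therefore $\E\exp(\frac12\sum_i(\log R_i(v))_+)\le e^{CN/s}$.

Replacing each $v_j$ by $(\lfloor nv_j\rfloor+1)/(n+2)$ decreases each $\log R_i$ by at most $2qm/n$. A union bound over the $(n+1)^{qm}=e^{o(N/s)}$ rounded vectors gives $\sup_v\sum_i(\log R_i(v))_+=O(N/s)$ with probability tending to one. A matrix in $\cT_k(1)$ has at most $k$ distinct rows on $F\times S$, which proves (d).

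\emph{Step 3: accurate matrices have small likelihood.} Assume (a)--(d), and let $\epsilon>0$ be a small absolute constant. Take $\Theta\in\cT_k(1)$, with parameters $(z,Q)$, such that $\|\Theta-\Theta^*\|_\Pi^2\le\epsilon N$. Call a label \emph{large} if at least $g/(2k)$ nodes of $G$ carry it, and \emph{small} otherwise. Let $k'$ be the number of small labels.

The nodes of $G$ with a large label include at least $g/2$ nodes of each class. On these nodes, the full matrix $(Q_{z(i)z(j)}-1/2)$ has rank at most $k-k'$. The matrix $(\delta\one\{i,j\text{ in the same class}\})$ has $k$ singular values at least $\delta g/2$. The Eckart--Young theorem gives $k'\delta^2g^2/4\le2\epsilon N+kg$, where $kg$ accounts for the diagonal. Thus $k'\le9\epsilon k/\beta$ for large $s$.

Call a pair \emph{tilted} if $|2\Theta_e-1|>\epsilon$. The block of two large labels, equal or not, contains at least of order $g^2/k^2\gg N$ pairs of $G$. So for large $s$ every tilted pair has an endpoint with a small label. To each small label $a$ associate the two sets of hubs
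\[
\{j\in S:|2Q_{az(j)}-1|>\epsilon\}\qquad\text{and}\qquad\{j\in S:z(j)=a\}.
\]
Every tilted pair $(i,j)\in F\times S$ has $j\in D$ for one of these $2k'$ sets $D$ such that all of $\{i\}\times D$ is tilted.

Fix $D$, and let $J=\{a\in[q]:|D\cap S_a|\ge2^{-s}m\}$. The observed light pairs $(i,j)$ with $j\in D$ and $\{i\}\times D$ tilted are of three kinds.
\begin{itemize}
\item The group of $j$ is not in $J$. This concerns at most $q2^{-s}m$ hubs, hence $o(N)$ pairs by (a).
\item We have $J\not\subset T_i$. The heavy pairs of $i$ then contribute at least $2^s\epsilon^2/4$ to $\|\Theta-\Theta^*\|_\Pi^2$. This concerns $o(N)$ nodes, hence $o(N)$ pairs by (b) and the Cauchy--Schwarz inequality.
\item The group of $j$ is in $J$, and $J\subset T_i$. By (a) there are at most $2|J|2^{-|J|}N/q\le N/q$ such pairs.
\end{itemize}
An observed light pair contributes at most $|2\Theta_e-1|$ to $\cL(\Theta)-\cL(\Theta^*)$. Consequently, uniformly over such $\Theta$,
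\[
\cL(\Theta)-\cL(\Theta^*)\le\epsilon N+2k'N/q+o(N)\le\epsilon(1+72/\beta)N+o(N).
\]
Choose $\epsilon$ so that $\epsilon(1+72/\beta)=1/100$. By \eqref{eq:gain}, with probability tending to one, every maximizer of $\cL$ has squared error greater than $\epsilon N$. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

The following lemma shows that little likelihood is gained by allowing entries above $\rho$, even when the model is misspecified.

\begin{lem}\label{lem:clip}
Let $\|\Theta^*\|_\infty\le\rho\le r$, and set
\[
D_{k,r}=\sup_{\Theta\in\cT_k(r)}\sum_eX_e\log\frac{p_{\Theta_e\vee\rho}(A_e)}{p_\rho(A_e)}.
\]
Then $\cL_{k,r}\le\cL_{k,\rho}+D_{k,r}$ and $\E e^{D_{k,r}/10}\le e^{\psi_\Pi(k,r)}$.
\end{lem}

\begin{proof}
The case $\rho=1$ is trivial. The first claim follows by comparing $\Theta$ with the entrywise minimum $\Theta\wedge\rho$. The variable $D_{k,r}$ is nondecreasing in each $A_e$. By coupling, we may therefore assume $\Theta^*\equiv\rho$. Then $D_{k,r}\le Z_{k,r}$, because $\Theta\vee\rho\in\cT_k(r)$, and Proposition~\ref{prp:Z} applies.
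\end{proof}

Let $t=9\log n$. The set $[n]\times\mathcal G$ has at most $n^3$ elements. By Proposition~\ref{prp:Z}, Lemma~\ref{lem:clip} and Lemma~\ref{lem:psiX}, there is an event $\Omega$ of probability at least $1-n^{-4}$ on which, for all $(k,r)\in[n]\times\mathcal G$,
\[
Z_{k,r}\le10(\psi_\Pi(k,r)+t)\le\pen(k,r),\qquad\text{and}\qquad\cL_{k,r}-\cL_{k,\rho}\le\pen(k,r)\ \text{ if }r>\rho.
\]
On $\Omega$, the last inequality implies $\hat r\le\rho$. Fix $k\in[n]$, and fix $r\in\mathcal G\cap[\rho,2\rho]$. Since $\hT^{\rm ad}\in\cT_{\hat k}(\bar r)$, on $\Omega$ we have
\begin{align*}
\tfrac12\cH_\Pi(\Theta^*,\hT^{\rm ad})&\le\pen(\hat k,\bar r)+\cL(\Theta^*)-\cL(\hT^{\rm ad})\\
&\le\cL(\Theta^*)-\cL_{\hat k,\bar r}+2\pen(\hat k,\bar r)\ \le\ Y+2\pen(k,r),
\end{align*}
where $Y=\cL(\Theta^*)-\cL(\tT_k)$. As $\E e^{-Y}\le1$, we have $\E Y_+\le\cK_\Pi(\Theta^*,\tT_k)+1$. By concavity, $\E\psi_X(k,r)\le\psi_\Pi(k,r)\le2\psi_\Pi(k,\rho)$. We apply \eqref{eq:FH} on $\Omega$. The complement of $\Omega$ adds at most $n^2n^{-4}\le\rho$ to the risk. \qed

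\subsection{Proof of Theorem~\ref{thm:free}}

Write $\hT=\hT_{k,1}$, with labels $\hat z$. On each block of $\hat z$, $\hT$ is the average of $A$. Note that $\psi_\Pi(k,1)\le2n\log_2k$, and that $\rho n\log k$ is at most a constant times the claimed rate.

\subsubsection*{Upper bound}

By \eqref{eq:FH} and Theorem~\ref{thm:main}, the entries with $\hT_e\le8\rho$ contribute at most $C\rho n\log k$ to the risk. The other entries contribute at most $\E\Sigma$, where $\Sigma=\sum_e\hT_e^2\one\{\hT_e>8\rho\}$. We bound $\Sigma$ in two ways.

For $8\rho<q\le1$,
\[
\cK(q,\rho)\ge q\log(q/\rho)-q\ge\tfrac13q\log(eq/\rho)\ge\tfrac13q^2\log(e/\rho).
\]
The last step uses the concavity of $q\mapsto\log(eq/\rho)-q\log(e/\rho)$, which is nonnegative at $\rho$ and at $1$. Also $D_{k,1}\ge\sum_{e:\hT_e>\rho}\cK(\hT_e,\rho)$. Lemma~\ref{lem:clip} then gives $\E\Sigma\le Cn\log k/\log(e/\rho)$.

Next, let $W=A-\Theta^*$, and let $P$ be the orthogonal projection onto the span of the indicators of the classes of $\hat z$. On a block where $\hT>8\rho$, the average of $W$ is at least $\hT_e/2$. The entries of $PWP$ on this block are at least half of that average, the factor coming from the zero diagonal. Hence $\Sigma\le16\|PWP\|_F^2\le16k\|W\|_{\rm op}^2$.

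For a symmetric matrix whose upper entries are independent, centred, bounded by $1$ and of variance at most $\rho$, we have $\PP(\|W\|_{\rm op}\ge C\sqrt{n\rho}+t)\le ne^{-t^2/C}$ \cite[Corollary 3.12 and Remark 3.13]{BvH}. Since $n\rho\ge\log n$, this gives $\E\Sigma\le C\rho nk$.

\subsubsection*{Lower bound}

If $k<16$ or $\rho>e^{-13}$, the claimed rate is of order $\rho n\log k$, and Theorem~\ref{thm:lower} applies. Otherwise, set
\[
\ell=1\vee\Big\lfloor\frac{\log k}{\log(1/\rho)}\Big\rfloor,\qquad u=k^{1/\ell}\ge16,\qquad\theta=\rho\wedge\frac1u,\qquad m=\Big\lfloor\frac{\ell u}8\Big\rfloor,\qquad\lambda=m\theta.
\]
Then $\ell\le m\le k/8$, $\theta^{-\ell}\ge k$ and $\lambda\le\ell/8$. Distinguishing the cases $k<1/\rho$ and $k\ge1/\rho$, we find
\[
\lambda\ge\frac\ell{16}(1\wedge\rho u)\ge\frac1{32}\min\Big\{\rho k,\ \frac{\log k}{\log(1/\rho)}\Big\}.
\]
It is therefore enough to prove a lower bound of order $n\lambda$.

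Split the nodes into a set $S$ of $m$ hubs and the rest $F$. Let $\Theta^*=\theta$ on $F\times S$ and $\Theta^*=0$ elsewhere. For $i\in F$, let $A_i\in\{0,1\}^S$ be its row, and let $P_v(A_i)$ be the probability of this row when the parameters are $v$. Let $I$ be the set of nodes of $F$ with more than $\ell$ edges, and let $M$ be their total number of edges. Let $\mathcal E$ be the set of edges of the nodes of $F\setminus I$. If $\xi$ is binomial with parameters $(m,\theta)$, then $\E[\xi\one\{\xi>\ell\}]\le\E[\xi(\xi-1)]/\ell\le\lambda^2/\ell$. Hence
\begin{equation}\label{eq:counts}
\E M\le n\lambda^2/\ell,\qquad\E|\mathcal E|\ge\tfrac78n\cdot\tfrac78\lambda\ge\tfrac34n\lambda.
\end{equation}

Give each hub its own label. Label each $i\in F$ by a set $T_i$ of its neighbours, taking all of them if $i\notin I$ and $\ell$ of them if $i\in I$. This uses at most $m+(em/\ell)^\ell\le k$ labels. Let $\Theta'$ be $1$ on each $\{i\}\times T_i$, $\theta$ on the rest of $F\times S$, and $0$ elsewhere. Under $\Theta'$, the row $A_i$ has probability at least $kP_\theta(A_i)$ if $i\in I$, and at least $(1-\theta)^m\ge e^{-2\lambda}$ otherwise. Since $\cL(\hT)\ge\cL(\Theta')$,
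\begin{equation}\label{eq:fit}
\sum_{e\in\mathcal E}\log\frac1{\hT_e}\le2n\lambda+\Gamma,\qquad\Gamma=\sum_{i\in I}\log\frac{P_{\hT_i}(A_i)}{kP_\theta(A_i)}.
\end{equation}

We bound $\Gamma$ by a weighted version of Shtarkov's sum \cite{Sht}. Put $y=\lambda\wedge\frac12$. A set $J\subset F$ and labels $z:J\to[k]$ split $J\times S$ into at most $km\le n$ cells $z^{-1}(a)\times\{j\}$. For $x\in\{0,1\}^{J\times S}$ with $|x|$ ones, let $\bar P_z(x)$ be the largest probability of $x$ under parameters that are constant on the cells. Within one cell, the arrays with a given number of ones have maximal probabilities that sum to at most $1$. Hence
\[
\sum_xy^{|x|}\bar P_z(x)\le(1-y)^{-n}\le e^{2yn}.
\]
Let $A_J$ be the restriction of $A$ to $J\times S$. By keeping only the term $J=I$, $z=\hat z|_I$, we see that
\[
e^\Gamma y^{|I|+M}\le\sum_{J\subset F}\ \sum_{z:J\to[k]}\Big(\frac yk\Big)^{|J|}\frac{y^{|A_J|}\bar P_z(A_J)}{\prod_{i\in J}P_\theta(A_i)}.
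\]
The right-hand side has expectation at most $(1+y)^ne^{2yn}\le e^{3yn}$. By Jensen's inequality, $|I|\le M$ and \eqref{eq:counts},
\[
\E\Gamma\le3yn+2n(\lambda^2/\ell)\log(1/y)\le4n\lambda.
\]
By \eqref{eq:fit}, the expected number of $e\in\mathcal E$ with $\hT_e<e^{-12}$ is at most $n\lambda/2$. By \eqref{eq:counts}, the expected number with $\hT_e\ge e^{-12}$ is then at least $n\lambda/4$. Each of these contributes at least $(e^{-12}-e^{-13})^2$ to the loss. \qed

\subsection{Technical lemmas}

\begin{lem}\label{lem:nu}
Let $\sigma=\sum_{i<j}\Pi_{ij}\min\{r,k/d_i,k/d_j\}$. Then $\frac14\nu_\Pi(k,r)\le k^2\wedge\sigma\le\nu_\Pi(k,r)$.
\end{lem}

\begin{proof}
The summands of $\sigma$, scaled down if their total exceeds $k^2$, are feasible in \eqref{eq:nu}. This gives the second inequality.

For the first, let $U=\{i:rd_i>k\}$ and $w=r\sum_{e\cap U=\emptyset}\Pi_e$, so that $\nu_\Pi(k,r)\le k^2\wedge(k|U|+w)$. Order the nodes by decreasing degree, and put $m=|U|\wedge\lceil k/2\rceil$. Each of the first $m$ nodes has $\Pi$-weight at least $d_i-(m-1)\ge d_i/2$ towards later nodes. These pairs contribute at least $k/2$ to $\sigma$. Thus $\sigma\ge mk/2+w$, which is at least $(k|U|+w)/2$ or at least $k^2/4$.
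\end{proof}

\begin{lem}[Assouad]\label{lem:assouad}
Let $E_1,\dots,E_m$ be disjoint sets of pairs. For $\omega\in\{0,1\}^m$, let $\Theta^\omega\in\cT_k(\rho)$ have entries in $[\rho/4,\rho/2]$ and be equal to $\rho/4+\omega_l\delta_l$ on $E_l$. Assume that $\|\Theta^\omega-\Theta^{\omega'}\|_\Pi^2\le\rho/16$ whenever $\omega$ and $\omega'$ differ in one bit. Then $\cR_\Pi(k,\rho)\ge\frac18\sum_l\delta_l^2\Pi(E_l)$.
\end{lem}

\begin{proof}
Let $\omega$ and $\omega'$ differ in bit $l$. The divergence between the two laws of the data is $\cK_\Pi(\Theta^\omega,\Theta^{\omega'})\le8\|\Theta^\omega-\Theta^{\omega'}\|_\Pi^2/\rho\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. For any value of the estimator, the two losses on $E_l$ sum to at least $\delta_l^2\Pi(E_l)/2$. So the two risks on $E_l$ sum to at least $\delta_l^2\Pi(E_l)/4$. Average over $\omega$ and sum over $l$.
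\end{proof}

\begin{lem}\label{lem:sieve}
Let $\mathcal N$ be a finite set of matrices with entries in $[0,1]$, and let $\hT$ minimize $\sum_eX_e(A_e-\Theta_e)^2$ over $\mathcal N$. Then
\[
\E\|\hT-\Theta^*\|_\Pi^2\le6\min_{\Theta\in\mathcal N}\|\Theta-\Theta^*\|_\Pi^2+6\log\sum_{\Theta\in\mathcal N}e^{-\|\Theta-\Theta^*\|_\Pi^2/6}.
\]
\end{lem}

\begin{proof}
Put $\Delta=\Theta-\Theta^*$ and $g(\Theta)=\sum_eX_e(2(A_e-\Theta_e^*)\Delta_e-\Delta_e^2)$. Then $\hT$ maximizes $g$, and $\E g(\Theta)=-\|\Delta\|_\Pi^2$. Hoeffding's lemma and the bound $e^{-x/2}\le1-x/3$ on $[0,1]$ give $\E e^{g(\Theta)}\le e^{-\|\Delta\|_\Pi^2/3}$. Hence
\[
\E\exp\big(g(\hT)+\|\hT-\Theta^*\|_\Pi^2/6\big)\le\sum_{\Theta\in\mathcal N}e^{-\|\Delta\|_\Pi^2/6}.
\]
Apply Jensen's inequality and $\E g(\hT)\ge\max_{\Theta\in\mathcal N}\E g(\Theta)$.
\end{proof}

\begin{lem}\label{lem:psiX}
With probability at least $1-e^{-t}$, $\psi_X(k,r)\ge\psi_\Pi(k,r)/14-3t$.
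\end{lem}

\begin{proof}
We first show that $\E\psi_X\ge\psi_\Pi/7$. Let $\hat d_i=\sum_jX_{ij}$ and $a=\log_2k$. For $k\ge2$, the inequality $1\wedge\sum_jy_j\ge1-\prod_j(1-y_j)$, valid for $y_j\in[0,1]$, gives
\[
\E(a\wedge r\hat d_i)\ge a(1-e^{-rd_i/a})\ge\tfrac12(a\wedge rd_i).
\]
Next, let $x$ be optimal for $\nu_\Pi$, and put $y_e=x_eX_e/\Pi_e\le rX_e$, with $0/0=0$. The weights
\[
y_{ij}\Big/\Big(1+\frac1k\sum_ly_{il}+\frac1k\sum_ly_{jl}+\frac1{k^2}\sum_ey_e\Big)
\]
are feasible for $\nu_X$. Given $X_{ij}=1$, the denominator has mean at most $7$. Jensen's inequality gives $\E\nu_X\ge\nu_\Pi/7$.

Now let $\hat x$ be optimal for $\nu_X$, and suppose $X_{ij}=1$. Setting $X_{ij}$ to $0$ decreases $\psi_X$ by a nonnegative amount that is at most
\[
\hat x_{ij}+(a\wedge r\hat d_i)/\hat d_i+(a\wedge r\hat d_j)/\hat d_j.
\]
These bounds are at most $3$, and their sum over the observed pairs is $\psi_X$. So $f=\psi_X/3$ is self-bounding: its decrements lie in $[0,1]$ and sum to at most $f$. Such a function of independent variables satisfies $\PP(f\le\E f-v)\le\exp(-v^2/(2\E f))$ \cite[Theorem 6.12]{BLM}. Hence $f\ge\E f-\sqrt{2t\E f}\ge\E f/2-t$ with probability at least $1-e^{-t}$.
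\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLP} Alon, N., Bar-Noy, A., Linial, N. and Peleg, D. (1991). A lower bound for radio broadcast. \emph{Journal of Computer and System Sciences}, 43:290--298.

\bibitem{BvH} Bandeira, A.~S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{The Annals of Probability}, 44:2479--2506.

\bibitem{BBM} Barron, A., Birg\'e, L. and Massart, P. (1999). Risk bounds for model selection via penalization. \emph{Probability Theory and Related Fields}, 113:301--413.

\bibitem{BC} Barron, A. and Cover, T. (1991). Minimum complexity density estimation. \emph{IEEE Transactions on Information Theory}, 37:1034--1054.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem{CWA} Choi, D.~S., Wolfe, P.~J. and Airoldi, E.~M. (2012). Stochastic blockmodels with a growing number of classes. \emph{Biometrika}, 99:273--284.

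\bibitem{FNPPW} Foucart, S., Needell, D., Pathak, R., Plan, Y. and Wootters, M. (2019). Weighted matrix completion from non-random, non-uniform sampling patterns. arXiv:1910.13986.

\bibitem{GLMZ} Gao, C., Lu, Y., Ma, Z. and Zhou, H.~H. (2016). Optimal estimation and completion of matrices with biclustering structures. \emph{Journal of Machine Learning Research}, 17:5602--5630.

\bibitem{GLZ} Gao, C., Lu, Y. and Zhou, H.~H. (2015). Rate-optimal graphon estimation. \emph{The Annals of Statistics}, 43:2624--2652.

\bibitem{GK} Gaucher, S. and Klopp, O. (2019). Maximum likelihood estimation of sparse networks with missing observations. arXiv:1902.10605.

\bibitem{GK2} Gaucher, S. and Klopp, O. (2021). Optimality of variational inference for stochastic block model with missing links. arXiv:2111.03305.

\bibitem{KTV} Klopp, O., Tsybakov, A.~B. and Verzelen, N. (2017). Oracle inequalities for network models and sparse graphon estimation. \emph{The Annals of Statistics}, 45:316--354.

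\bibitem{Lep} Lepski, O.~V. (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory of Probability and its Applications}, 35:454--466.

\bibitem{Sht} Shtarkov, Yu.~M. (1987). Universal sequential coding of single messages. \emph{Problems of Information Transmission}, 23:175--186.

\bibitem{WO} Wolfe, P.~J. and Olhede, S.~C. (2013). Nonparametric graphon estimation. arXiv:1309.5936.

\bibitem{XYC} Xi, X., Yu, C.~L. and Chen, Y. (2024). Entry-specific bounds for low-rank matrix completion under highly non-uniform sampling. arXiv:2403.00184.

\bibitem{Xu} Xu, J. (2018). Rates of convergence of spectral methods for graphon estimation. \emph{Proceedings of the 35th International Conference on Machine Learning}, 5433--5442.

\bibitem{Zhang} Zhang, T. (2006). From $\epsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{The Annals of Statistics}, 34:2180--2210.

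\end{thebibliography}

\end{document}
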